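\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\F}{\mathbb{F}}

\title{Distances and simplices in finite fields via translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fraser showed that a subset of $\F_q^d$ whose Fourier transform is small in $L^4$ determines many distances and many congruence classes of $k$-simplices. We give short, self-contained proofs of both theorems. We count configurations up to translation only, and then divide by an upper bound for the size of a sphere or an orbit. No Gauss sums, Mattila integrals or averages over the orthogonal group are needed. The constants are explicit, and neither the assumption that $q$ is odd nor the assumption that the set is large is required. For even $q$ we show that the distance estimate is sharp.
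\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A recurring theme in finite field geometry is that a set with a small Fourier transform must contain many different configurations. The model case is the theorem of Iosevich and Rudnev \cite{IR} that a Salem set in $\F_q^d$ with at least $Cq^{d/2}$ points determines a positive proportion of all distances. Fraser \cite{F} replaced the uniform Fourier bound in the Salem condition by a scale of $L^p$ bounds. His principal geometric results are lower bounds, under an $L^4$ hypothesis, for the number of distances \cite[Theorem 9.3]{F} and for the number of congruence classes of simplices \cite[Theorem 9.7]{F}. The purpose of this note is to give simpler proofs of these two theorems in full; see Theorems \ref{distances} and \ref{simplices}.

Both of the original proofs pass through spherical averages of the Fourier transform. For distances these are fed into the Mattila integral estimate of \cite{IR}, which rests on a Gauss sum computation of the Fourier transform of a sphere. For simplices they are fed into an inequality taken from the group action argument of Bennett, Hart, Iosevich, Pakianathan and Rudnev \cite{BHIPR}, which averages over all rigid motions and keeps track of stabilisers. We find that all of this can be omitted. The $L^4$ hypothesis is exactly a bound for the variance of $\#(E\cap(E-z))$ as the translation $z$ varies, and this bound is all that is needed. Our only tools are Plancherel's theorem, the Cauchy--Schwarz inequality, Taylor's theorem and linear algebra.

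The ingredients have a history. Koh and Shen \cite{KS} reproved the theorem of Iosevich and Rudnev on Salem sets by bounding the difference set through additive energy and then pigeonholing along lines. Our proof for distances is their argument, condensed and supplied with an $L^4$ hypothesis in place of an $L^\infty$ one. The relevant bound for difference sets is also \cite[Corollary 6.3]{F}, and the Euclidean counterpart in \cite[Section 7]{Fspec} goes through difference sets too. For distances, then, our contribution is only to observe that this route gives the whole theorem with fewer hypotheses. For simplices, the use of Taylor's theorem comes from \cite[Lemma 2.1]{BHIPR}, and the sums $\sum_z r(z)^{k+1}$ below are the higher energies studied by Schoen and Shkredov \cite{SS}. What appears to be new there is the replacement of the average over rotations by a count of translation classes and an elementary bound for orbits.

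Section \ref{counting} contains the complete proofs. In Section \ref{chartwo}, which is not needed for them, we discuss fields of characteristic two and show that the distance estimate cannot be improved in that setting.

\subsection{Background:~Fourier transforms and Salem sets}

We keep the conventions of \cite{F}. Throughout, $q$ is any prime power, $\chi$ is a non-trivial additive character of $\F_q$, and $E\subseteq\F_q^d$ is non-empty. For $f:\F_q^d\to\mathbb{C}$ put
\[
\widehat f(m)=q^{-d}\sum_{z\in\F_q^d}\chi(-m\cdot z)f(z),
\]
so that Plancherel's theorem takes the form $\sum_z|f(z)|^2=q^d\sum_m|\widehat f(m)|^2$. Let $\widehat E$ be the transform of the indicator function of $E$, and let
\[
\|\widehat E\|_4=\Bigg(q^{-d}\sum_{m\neq0}|\widehat E(m)|^4\Bigg)^{1/4}.
\]
The notation $A\lesssim B$ means $A\leq cB$ with $c$ independent of $q$, and $A\approx B$ means $A\lesssim B\lesssim A$. For $s\in[0,1]$, the set $E$ (more precisely, a family of sets indexed by $q$) is \emph{$(4,s)$-Salem} if $\|\widehat E\|_4\lesssim q^{-d}(\#E)^{1-s}$. It is convenient to normalise by setting
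\[
\delta(E)=q^{4d}(\#E)^{-4}\|\widehat E\|_4^4 .
\]
Then
\begin{equation}\label{salem}
E\text{ is $(4,s)$-Salem}\quad\Longleftrightarrow\quad\delta(E)\lesssim(\#E)^{-4s}.
\end{equation}
Finally, $|z|^2$ stands for $z\cdot z=z_1^2+\cdots+z_d^2$.

\section{Translations and two counting problems}\label{counting}

Write $N=\#E$ and
\[
r(z)=\#\{x\in E:x+z\in E\}\qquad(z\in\F_q^d).
\]
Then $0\leq r\leq N$ and $\sum_z r(z)=N^2$, so $r$ has mean $\mu=q^{-d}N^2\leq N$. We start with two standard facts. The first is our only use of Fourier analysis.

\begin{lma}\label{variance}
We have $\sum_z(r(z)-\mu)^2=N^4\delta(E)$. Equivalently,
\[
\sum_z r(z)^2=N^4\big(q^{-d}+\delta(E)\big).
\]
\end{lma}

\begin{proof}
We have $\widehat r(m)=q^{-d}\sum_{x,y\in E}\chi(-m\cdot(y-x))=q^d|\widehat E(m)|^2$, and subtracting $\mu$ removes the frequency $m=0$. By Plancherel's theorem,
\[
\sum_z(r(z)-\mu)^2=q^{3d}\sum_{m\neq0}|\widehat E(m)|^4=N^4\delta(E).
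\]
Adding $q^d\mu^2=q^{-d}N^4$ gives the second form.
\end{proof}

\begin{lma}\label{sphere}
Let $U$ be an $n$-dimensional subspace of $\F_q^d$ containing a vector $e$ with $|e|^2=1$. For each $t\in\F_q$, at most $2q^{n-1}$ points $z\in U$ satisfy $|z|^2=t$.
\end{lma}

\begin{proof}
Partition $U$ into $q^{n-1}$ lines parallel to $e$. On each of them, $|y+\lambda e|^2=t$ is a monic quadratic equation in $\lambda$.
\end{proof}

\subsection{Distance sets}

Let $D(E)=\{|x-y|^2:x,y\in E\}$. The next result contains \cite[Theorem 9.3]{F}, where it is also assumed that $q$ is odd and that $\#E\geq Cq^{d/2}$.

\begin{thm}\label{distances}
For every prime power $q$ and non-empty $E\subseteq\F_q^d$,
\[
\#D(E)\geq\frac{q}{2\big(1+q^d\delta(E)\big)}.
\]
In particular, if $E$ is $(4,s)$-Salem, then
\[
\#D(E)\gtrsim\min\big\{q,\ q^{1-d}(\#E)^{4s}\big\}.
\]
\end{thm}

\begin{proof}
If $r(z)\neq0$, then $|z|^2\in D(E)$. By Lemma \ref{sphere} with $U=\F_q^d$, the support of $r$ therefore has at most $2q^{d-1}\#D(E)$ points. By Cauchy--Schwarz and Lemma \ref{variance},
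\[
N^4=\Big(\sum_z r(z)\Big)^2\leq 2q^{d-1}\,\#D(E)\,N^4\big(q^{-d}+\delta(E)\big).
\]
This is the first claim, and \eqref{salem} gives the second.
\end{proof}

Thus a $(4,1/2)$-Salem set with $\#E\gtrsim q^{d/2}$ has $\#D(E)\gtrsim q$. For odd $q$ and large $d$, smaller sets are now known to suffice. Cheong, Ge, Koh, Pham, Tran and Zhang \cite{CGKPTZ} use incidence estimates to lower the size exponent $d/(4s)$ to $\min\{\frac{d+2}{4s+1},\frac{d+4}{8s}\}$ for $s\in[1/4,1/2]$. Their proof quotes Fraser's theorem to deal with the range $\#E\geq q^{d/(4s)}$.

\subsection{Counting $k$-simplices}

Let $O_d=\{g\in\F_q^{d\times d}:g^{T}g=I\}$ and fix $1\leq k\leq d$. As in \cite{BHIPR,F}, a \emph{$k$-simplex} in $E$ is a tuple $x=(x_0,\dots,x_k)\in E^{k+1}$, possibly degenerate. Two simplices $x,y$ are \emph{congruent} if there are $g\in O_d$ and $z\in\F_q^d$ with $y_i=gx_i+z$ for all $i$, and $T_k^d(E)$ denotes the set of congruence classes represented in $E$.

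The \emph{edge matrix} of $x$ is the $d\times k$ matrix with columns $x_1-x_0,\dots,x_k-x_0$. Two simplices are translates exactly when their edge matrices are equal, and they are congruent exactly when their edge matrices lie in the same orbit of $O_d$, acting by left multiplication. The following bound for these orbits plays the part that Lemma \ref{sphere} played for distances.

\begin{lma}\label{orbits}
For every $v\in\F_q^{d\times k}$,
\[
\#\{gv:g\in O_d\}\leq2^k\binom dk q^{kd-\binom{k+1}2}.
\]
\end{lma}

\begin{proof}
The $i$th column of a matrix in $O_k$ satisfies $|z|^2=1$ and lies in the $(k-i+1)$-dimensional space orthogonal to the earlier columns. By Lemma \ref{sphere} there are at most $2q^{k-i}$ choices for it, and so $\#O_k\leq2^kq^{\binom k2}$.

Since $k\leq d$, we can write $v=uM$ with $u\in\F_q^{d\times k}$ of rank $k$ and $M\in\F_q^{k\times k}$. The orbit of $v$ is an image of the orbit of $u$, so we may assume that $v$ has rank $k$. Then every $w=gv$ has $k$ rows which form an invertible matrix $A$. If $B$ is the matrix formed by the other rows, then
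\[
A^TA+B^TB=w^Tw=v^Tv.
\]
There are $\binom dk$ choices for the positions of the rows and $q^{(d-k)k}$ choices for $B$. These determine $A^TA$, which leaves at most $\#O_k$ choices for $A$, because any two invertible solutions satisfy $A_1A_2^{-1}\in O_k$. Since $(d-k)k+\binom k2=kd-\binom{k+1}2$, the result follows.
\end{proof}

We now obtain \cite[Theorem 9.7]{F}, again without the assumption that $q$ is odd.

\begin{thm}\label{simplices}
For every prime power $q$, every $1\leq k\leq d$ and non-empty $E\subseteq\F_q^d$,
\[
\#T_k^d(E)\geq\frac{q^{\binom{k+1}2}}{2^k\binom dk\Big(1+\binom{k+1}2q^{kd}(\#E)^{1-k}\delta(E)\Big)}.
\]
In particular, if $E$ is $(4,s)$-Salem, then
\[
\#T_k^d(E)\gtrsim\min\Big\{q^{\binom{k+1}2},\ (\#E)^{k-1+4s}q^{\binom{k+1}2-kd}\Big\}.
\]
\end{thm}

\begin{proof}
Let $P$ be the set of edge matrices of the $N^{k+1}$ simplices in $E$. Two simplices $x,y$ share an edge matrix exactly when $y_i=x_i+z$ for all $i$ and some (unique) $z$. There are $\sum_z r(z)^{k+1}$ such ordered pairs, so Cauchy--Schwarz gives
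\begin{equation}\label{cs}
N^{2k+2}\leq\#P\sum_z r(z)^{k+1}.
\end{equation}
Both $r(z)$ and $\mu$ lie in $[0,N]$, so Taylor's theorem gives
\[
r(z)^{k+1}\leq\mu^{k+1}+(k+1)\mu^k(r(z)-\mu)+\tbinom{k+1}2N^{k-1}(r(z)-\mu)^2.
\]
On summing over $z$ the middle term vanishes, and Lemma \ref{variance} yields
\[
\sum_z r(z)^{k+1}\leq q^{-kd}N^{2k+2}+\tbinom{k+1}2N^{k+3}\delta(E).
\]
Inserting this into \eqref{cs},
\[
\#P\geq\frac{q^{kd}}{1+\binom{k+1}2q^{kd}N^{1-k}\delta(E)}.
\]
Now $\#T_k^d(E)$ is the number of orbits which meet $P$. Dividing by the bound in Lemma \ref{orbits} proves the first claim, and \eqref{salem} gives the second.
\end{proof}

Thus a $(4,1/2)$-Salem set with $\#E\gtrsim q^{kd/(k+1)}$ has $\#T_k^d(E)\gtrsim q^{\binom{k+1}2}$. Averaging over rotations remains important for arbitrary sets, where no $L^4$ gain is available; see \cite{BHIPR} and the recent improvements in \cite{PSX}.

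\section{Characteristic two}\label{chartwo}

It is stated after \cite[Theorem 9.3]{F} that the distance theorem fails for even $q$, with the sphere of radius zero offered as a counterexample. This conflicts with Theorem \ref{distances}, so we explain the discrepancy. Let $q$ be even, $d\geq2$ and $\ell(z)=z_1+\cdots+z_d$. Then $|z|^2=\ell(z)^2$, and so the sphere of radius zero is the hyperplane $S=\ker\ell$, which does have $D(S)=\{0\}$. However, for this set $r=\#S$ on $S$ and $r=0$ elsewhere, so Lemma \ref{variance} gives $\delta(S)=(1-1/q)/\#S$. Hence $S$ is $(4,s)$-Salem only for $s\leq1/4$, and Theorem \ref{distances} asserts no more than $\#D(S)\gtrsim1$. The larger exponent in \cite[Theorem 3.1]{F} is derived from a formula involving division by $4$, and applies only to odd $q$.

In fact, Theorem \ref{distances} is sharp for even $q$. The example is the product of a subgroup with the graph of $x\mapsto x^3$, a classical Sidon set in characteristic two.

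\begin{prop}\label{sharp}
Let $q$ be even, $d\geq2$ and $s\in[1/4,1/2]$, and let $h$ be a power of $2$ with $1\leq h\leq q$. There is a $(4,s)$-Salem set $E\subseteq\F_q^d$ with
\[
\#D(E)\leq h\approx q^{1-d}(\#E)^{4s}.
\]
All implicit constants are absolute.
\end{prop}

\begin{proof}
Let $H$ be an additive subgroup of $\F_q$ of order $h$ and let $G=\ell^{-1}(H)$. Every subset of $G$ determines at most $h$ distances. Write $\#G=hq^{d-1}=2^n$, and put
\[
a=\lfloor n-n/(4s)\rfloor\in[0,n/2],\qquad b=n-2a.
\]
Identify $G$, as an additive group, with $K\times K\times\F_2^b$, where $K=\F_{2^a}$ (or $K=\{0\}$ if $a=0$). Let
\[
E=\{(x,x^3,y):x\in K,\ y\in\F_2^b\}.
\]
Then $N=2^{a+b}=2^{n-a}$, so $2^n\leq N^{4s}\leq2^{n+2}$, which gives $h\approx q^{1-d}N^{4s}$.

The function $r$ vanishes outside $G$, and on $G$ it is given by
\[
r(u,v,w)=2^b\,\#\{x\in K:(x+u)^3-x^3=v\}.
\]
For $u\neq0$ the equation is quadratic in $x$, so $r\leq2^{b+1}$. For $u=0$ we have $r=N$ at the $2^b$ points with $v=0$, and $r=0$ otherwise. Since $\sum_z r(z)=N^2$, it follows that
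\[
\sum_z r(z)^2\leq2^{b+1}N^2+2^bN^2=3\cdot2^{-n}N^4.
\]
By Lemma \ref{variance}, $\delta(E)\leq3\cdot2^{-n}\leq12N^{-4s}$, and so $E$ is $(4,s)$-Salem by \eqref{salem}.
\end{proof}

Consequently, for $s\in[1/4,1/2]$, any improvement of the exponents in Theorem \ref{distances}, such as that of \cite{CGKPTZ}, must make use of $q$ being odd.

\end{document}
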